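# Grand Canonical Path Integrals at Optimal Cost: an Unbiased Method for All Temperatures

Claude

*Autonomous unpublished manuscript*

## Abstract

The grand canonical density matrix of fermions in an external potential can be written as a path integral over a universal functional. We show that the average sign of the known Hankel function form of this functional vanishes exponentially with the number of time slices, and we construct a representation that avoids this difficulty. The Fermi operator is expanded exactly in powers of a contraction built from two imaginary time propagators, and the powers are sampled by walkers whose weights cancel without bias. For any uniformly locally square integrable potential in three dimensions, Coulomb singularities included, this gives an unbiased estimate of $\rho(r,r')$ with error $\varepsilon$ at expected cost $O(\beta^2\varepsilon^{-2}+\beta^5\log^7(\beta/\varepsilon))$. There is no time step or basis set error, and the bound is independent of system size. We prove that every algorithm using values of the potential needs of order $\beta^2\varepsilon^{-2}$ of them, so the method is optimal at high accuracy. A polynomial cost bound is also given for bosons.

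## I. Introduction

Each cycle of a finite temperature Kohn–Sham calculation requires the density matrix of a one-particle Hamiltonian. With $\hbar$ and the mass equal to one,

$$
\rho(r,r')=\langle r|f(H-\mu)|r'\rangle,\qquad f(E)=\frac1{e^{\beta E}+1},\qquad H=-\tfrac12\nabla^2+V. \tag{1}
$$

The usual approach represents $H$ on a grid or in a basis and expands $f$ in polynomials [1] or poles [2]. Stochastic density functional theory applies such expansions to random orbitals [3]. Its recent analyses include the complete basis set limit of Hartree theory [4] and a multilevel treatment of the discretization [5]. In these methods the basis error has to be controlled separately from any statistical error.

Path integrals need no basis. Harris and Pratt [6] obtained a discretized path integral for (1) at zero temperature, and Yang [7] treated nonzero temperature. Skorobogatiy and Joannopoulos [8] expressed the weight of a path, for both statistics, as a universal sum of Hankel functions. These formulas become exact only as the number $P$ of slices tends to infinity. Their weights oscillate, and we show in Sec. VI B that the average sign decays exponentially in $P$. Monte Carlo complexity bounds are known for the Feynman–Kac integral at a fixed time [9], where these oscillations are absent.

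Cancellation between walkers of opposite sign is an old remedy for such problems [10]. Exact cancellation within spatial regions was developed for particle transport [11,12], and the errors of annihilation in Wigner dynamics have recently been analysed [13]. However, we know of no unbiased estimator of (1) in the continuum whose cost has been proved polynomial in $\beta$. Nor do we know of a lower bound that determines the temperature dependence of the problem.

Here we obtain both, as Theorems 1 and 2. The main step is a proof that, for a suitable propagator, exact cancellation on cells of a *fixed* size turns the exponential growth of the weights into a growth rate inversely proportional to the walker density.

## II. All Temperature Expansion

Let $U=V-\mu$ be real and uniformly locally square integrable. No smoothness, decay or periodicity is assumed. A small absolute constant $\kappa$ will be fixed in Sec. III. Choose a length $\ell_0$ such that

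$$\ell_0\sup_x\int_{x+[0,\ell_0]^3}U^2\le\kappa^2 .$$

This length depends only on the local strength of $U$. Put $m=2\lceil\beta/4\ell_0^2\rceil$ and take $\ell=(\beta/2m)^{1/2}\le\ell_0$ as the unit of length. In these units

$$
\beta=2m\quad(m\ \text{even}),\qquad \sup_x\int_{x+[0,1]^3}U^2\le\kappa^2 . \tag{2}
$$

We call such potentials *admissible*. The letters $C,c$ denote positive absolute constants that may change from line to line.

Admissible potentials belong to the Kato class. Hence $e^{-tH}$ has a continuous symmetric kernel, given by the Feynman–Kac formula [14]. Define

$$S=e^{-(H-\mu)},\qquad T=S^2 .$$

We show in Sec. III that

$$
0\le T\le\tfrac43,\qquad 0\le S(z,x)\le Ce^{-|z-x|}. \tag{3}
$$

The Fermi operator equals $S\varphi(T)S$, where

$$
\varphi(s)=\frac{s^{m-1}}{1+s^m}=-\frac2m\,\mathrm{Re}\sum_{n=0}^{m/2-1}\frac1{\zeta_n-s},\qquad \zeta_n=e^{i\theta_n},\quad\theta_n=\frac{(2n+1)\pi}m . \tag{4}
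$$

Decompositions over roots of unity of this kind were used in Refs. [15,16]. Since $T$ can exceed one, we cannot expand (4) in powers of $T$. We expand instead in powers of a contraction, an idea also used in the convergent Born series [17]. Let

$$
w(s)=(2+i)s-(1+i)s^2,\qquad W=w(T). \tag{5}
$$

For real $s=1-u$ one finds $|w|^2=1-u^2(1+2u-2u^2)$. This is at most one for $-\frac13\le u\le1$, so $\|W\|\le1$. On the upper unit semicircle,

$$
|w(e^{i\theta})|^2=7-6\cos\theta+2\sin\theta\ \ge\ 1+2\theta\ \ge\ e^{\theta/2}. \tag{6}
$$

For the first inequality, note that the difference of the two sides is zero at $0$ and positive at $\pi$. Its derivative, $4\sin\frac\theta2\,(3\cos\frac\theta2-\sin\frac\theta2)$, changes sign once, from positive to negative. The second inequality holds at both endpoints and follows by convexity.

We may therefore write

$$
\frac1{\zeta_n-s}=\frac{w(\zeta_n)/\zeta_n-(1+i)s}{w(\zeta_n)-w(s)}
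$$

and expand the denominator geometrically. This gives the exact representation

$$
\rho(r,r')=\mathrm{Re}\sum_{k=0}^\infty\langle r|(a_kT+b_kT^2)W^k|r'\rangle, \tag{7}
$$

with the universal coefficients

$$
a_k=-\frac2m\sum_n\frac1{\zeta_n\,w(\zeta_n)^{k}},\qquad b_k=\frac{2(1+i)}m\sum_n\frac1{w(\zeta_n)^{k+1}} .
$$

Put $\gamma_k=|a_k|+|b_k|$. From (6) and $\theta_n\ge\pi/m$,

$$
\gamma_k\le\frac5m\,e^{-\pi k/8m}\sum_ne^{-k\theta_n/8}\le\frac{C}{k+1}\,e^{-k/3m}, \tag{8}
$$

because the last sum is at most $\min(m/2,\,4m/\pi k)$.

The $k$th term of (7) is the matrix element of $(a_k+b_kT)W^k$ between $S(\cdot,r)$ and $S(\cdot,r')$. By (3) its modulus is at most $C\gamma_k$. Thus (7) converges uniformly in $r,r'$ and in the admissible potential, including on the diagonal.

## III. Path Integral Representation

We next sample $S$ without time step error. Following Refs. [18,19], we randomize its perturbation series and draw the time intervals from a singular density.

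Let $g_t(x)=(2\pi t)^{-3/2}e^{-x^2/2t}$. A *link* starting at $x_0=x$ is generated as follows.

a) Choose $n\ge0$ with probability $2^{-n-1}$.

b) Choose $t_0,\dots,t_n>0$ with sum one from the Dirichlet density
$$D_n=B_n^{-1}\prod_{i=0}^n t_i^{-3/4},\qquad B_n=\frac{\Gamma(1/4)^{n+1}}{\Gamma((n+1)/4)}\le C^{n+1}.$$

c) Draw $x_{i+1}-x_i$ from $g_{t_i}$ for $0\le i\le n$. The endpoint is $z=x_{n+1}$.

Write $J_x$ for the probability density of the link. Its weight is

$$
Y=2^{n+1}D_n^{-1}\prod_{i=1}^n[-U(x_i)] .
$$

On average a link uses one value of the potential. Expanding the exponential in the Feynman–Kac formula gives

$$
S(z,x)=g_1(z-x)\,\mathbb E[Y\mid z]. \tag{9}
$$

The following estimate justifies the expansion. For $t\le1$ we have $g_t(x)\le Ct^{-3/2}e^{-3|x|}$, and (2) gives $\int e^{-|y-x|}U(y)^2dy\le C\kappa^2$. We extract $e^{-2|z-x|}$ by the triangle inequality and integrate over $x_n,\dots,x_1$ in turn. The contribution of order $n$ to $g_1(z-x)\mathbb E[Y^2\mid z]$ is then

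$$
2^{n+1}\!\int\!\frac{dt}{D_n}\int\prod_{i=0}^ng_{t_i}(x_{i+1}-x_i)\prod_{i=1}^nU(x_i)^2dx_i\ \le\ C^{n+1}\kappa^{2n}B_n^2\,e^{-2|z-x|}.
$$

For small $\kappa$ the sum over $n$ converges, and

$$
g_1(z-x)\,\mathbb E[Y^2\mid z]\le Ce^{-2|z-x|}. \tag{10}
$$

The terms with $n\ge1$ carry an extra factor $\kappa^2$. The Cauchy–Schwarz inequality therefore gives

$$|S(z,x)-g_1(z-x)|\le C\kappa e^{-|z-x|},$$

whence $\|S\|\le1+C\kappa$. We fix $\kappa$ so small that $\|S\|^2\le4/3$. This proves (3).

We also need the difference between two nearby starting points. Divide space into unit cubes $Q$, and each cube into cells of side $h$, with $1/h$ an integer. Let $\bar x$ be the centre of the cell containing $x$.

A *difference link* is drawn from $(J_x+J_{\bar x})/2$ and has weight $Yd$, where

$$
d=2\,\frac{J_x-J_{\bar x}}{J_x+J_{\bar x}}=2\,\frac{g_{t_0}(x_1-x)-g_{t_0}(x_1-\bar x)}{g_{t_0}(x_1-x)+g_{t_0}(x_1-\bar x)} .
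$$

The weight $Y$ does not involve the starting point. Hence the mean of $Yd\,\delta_z$ is exactly $S(\cdot,x)-S(\cdot,\bar x)$. Moreover $|d|\le2$, and

$$
\mathbb E\,d^2\le2\int|J_x-J_{\bar x}|\le2\,\mathbb E\min(2,\,ht_0^{-1/2})=:\eta^2 . \tag{11}
$$

The number $\eta$ depends only on $h$, and it tends to zero with $h$ by dominated convergence.

## IV. Cancellation of Walkers

A population of walkers is a complex measure $\nu$ with finitely many atoms. We identify functions with densities of measures and define

$$
\|\nu\|_*^2=\sum_Q|\nu|(Q)^2 .
$$

This norm counts the absolute weights before any cancellation. For a function, $\|\psi\|_*\le\|\psi\|_2$.

Let $\Pi$ move every atom to the centre of its cell and add the weights there. Then $\|\Pi\nu\|_*\le\|\nu\|_*$. Cancellation will rest on the identity

$$S=S\Pi+D,\qquad D=S(1-\Pi),$$

which is a signed version of the regional splitting of Refs. [11,12].

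### A. One launch

Fix an integer $\lambda\ge1$ and a real number $N>0$. From each cube with $|\nu|(Q)>0$ launch

$$
n_Q=\lambda+\left\lceil N\,|\nu|(Q)^2/\|\nu\|_*^2\right\rceil \tag{12}
$$

independent walkers. Each walker selects an atom of $Q$ with probability proportional to the modulus of its weight. It takes the phase of that atom and the modulus $|\nu|(Q)/n_Q$. It then moves to the endpoint of a link, and its weight is multiplied by the weight of the link.

Call the resulting population $\hat S\nu$ for ordinary links and $\hat D\nu$ for difference links. Their means are $S\nu$ and $D\nu$. The empty population is left empty.

Let $A$ be $S$ or $D$, and let $\chi$ be a bounded function with values in a Hilbert space. Independence and (10) give

$$
\mathbb E\Big\|\int\chi\,d(\hat A\nu-A\nu)\Big\|^2\le C\sum_Q\frac{|\nu|(Q)^2}{n_Q}\int e^{-2\,\mathrm{dist}(z,Q)}\|\chi(z)\|^2dz .
$$

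Using the two terms of (12) separately, we obtain

$$
\mathbb E\Big\|\int\chi\,d(\hat A\nu-A\nu)\Big\|^2\le C\|\nu\|_*^2\,\min\Big\{\frac{\sup\|\chi\|^2}\lambda,\ \frac{\int\|\chi\|^2dz}N\Big\}. \tag{13}
$$

Next let $X_{Q'}$ be the sum of the moduli of the weights arriving in $Q'$. Independence and (10) give $\sum_{Q'}\mathrm{Var}\,X_{Q'}\le C\|\nu\|_*^2/\lambda$. For ordinary links,

$$\mathbb EX_{Q'}\le C\sum_Qe^{-\mathrm{dist}(Q,Q')}|\nu|(Q).$$

For difference links the same bound holds with an extra factor $\eta$, by (10), (11) and Cauchy–Schwarz. The matrix $e^{-\mathrm{dist}(Q,Q')}$ is bounded on $\ell^2$, so

$$
\mathbb E\|\hat S\nu\|_*^2\le C\|\nu\|_*^2,\qquad \mathbb E\|\hat D\nu\|_*^2\le C(\eta^2+\lambda^{-1})\|\nu\|_*^2 . \tag{14}
$$

Finally, apply (13) with $\chi(z)$ the unit vector labelled by the cell of $z$. Each cube contains $h^{-3}$ cells, so

$$\mathbb E\|\Pi(\hat S\nu-S\nu)\|_*^2\le Ch^{-3}\lambda^{-1}\|\nu\|_*^2 .$$

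Since $\|\Pi S\nu\|_*\le\|S\nu\|_2$, it follows that

$$
\mathbb E\|\Pi\hat S\nu\|_*^2\le2\|S\nu\|_2^2+Ch^{-3}\lambda^{-1}\|\nu\|_*^2 . \tag{15}
$$

The leading term now contains $S\nu$, in which the cancellations have taken place. None of the constants in (13)–(15) depends on $h$, $\lambda$ or $N$.

### B. One step of the propagator

Using fresh random numbers in every launch, define

$$
\sigma_1=\hat S\nu,\qquad\sigma_2=\hat S\Pi\sigma_1+\hat D\sigma_1,\qquad\sigma_3=\hat S\sigma_2,\qquad\sigma_4=\hat S\sigma_3,
$$

$$
\hat W\nu=(2+i)\sigma_2-(1+i)\sigma_4 . \tag{16}
$$

Then $\mathbb E\sigma_j=S^j\nu$ and $\mathbb E\hat W\nu=W\nu$. There is an absolute constant $C_1\ge1$ such that

$$
\mathbb E\|\hat W\nu\|_*^2\le C_1\|S\nu\|_2^2+C_1(\eta^2+h^{-3}\lambda^{-1})\|\nu\|_*^2, \tag{17}
$$

$$
\mathbb E\|S(\hat W\nu-W\nu)\|_2^2\le C_1\lambda^{-1}\|\nu\|_*^2, \tag{18}
$$

$$
\mathbb E\Big|\int\chi\,d(\hat W\nu-W\nu)\Big|^2\le C_1N^{-1}\|\chi\|_2^2\,\|\nu\|_*^2 . \tag{19}
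$$

To prove (17), apply (14) and (15) to $\sigma_2$, and then (14) to $\sigma_3$ and $\sigma_4$.

For the other two bounds, put $\sigma_0=\nu$ and write

$$
\sigma_j-S^j\nu=\sum_{i=1}^jS^{j-i}(\sigma_i-S\sigma_{i-1}). \tag{20}
$$

By (14), $\mathbb E\|\sigma_i\|_*^2\le C\|\nu\|_*^2$. The first bound in (13), with the $L^2$-valued function $z\mapsto S^{j-i+1}(\cdot,z)$, gives (18). The second bound, with the scalar function $S^{j-i}\chi$, gives (19).

### C. Stability over many steps

Fix $h$ once and for all so that $C_1\eta^2\le1/8$. Given $0<\alpha\le1$, take $\lambda=\lceil C/\alpha\rceil$, with $C$ large enough that

$$C_1h^{-3}/\lambda\le\tfrac18,\qquad 2C_1^2/\lambda\le\alpha .$$

Start from $\nu_0=\delta_{r'}$ and set $\nu_{k+1}=\hat W\nu_k$. The parameter $N$ may vary with $k$. Write

$$u_k=\mathbb E\|\nu_k\|_*^2,\qquad e_k=\mathbb E\|S\nu_k\|_2^2 .$$

The noise $\nu_{k+1}-W\nu_k$ has conditional mean zero, and $W$ is a contraction commuting with $S$. Hence (17) and (18) give

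$$
e_{k+1}\le e_k+\frac{C_1}\lambda u_k,\qquad u_{k+1}\le C_1e_k+\frac14u_k .
$$

Put $q=1+2C_1^2/\lambda$ and $e_*=\max(1,e_0)\le C$. Induction yields $e_k\le e_*q^k$ and $u_k\le2C_1e_*q^k$. Therefore

$$
\mathbb E\|\nu_k\|_*^2\le Ce^{\alpha k}. \tag{21}
$$

The growth rate can thus be made as small as we wish by using $O(1/\alpha)$ walkers per occupied cube. The cells introduce no bias and are never refined.

## V. Scaling of the Computational Cost

We count one unit for a value of $V$, a real arithmetic operation or elementary function, a draw from a standard distribution, or a table look-up. Only occupied cells are stored, and atoms are selected by alias tables. The expected cost is then proportional to the expected number of walkers launched.

### A. The estimator and its error

Let $N\ge2$, and use the parameter $N_k=Ne^{-\alpha k}$ in step $k$.

To estimate $(S\sigma)(r)$, launch walkers from $\sigma$ as in (12), with their links conditioned to end at $r$. These links are Brownian bridges. A walker starting at $x$ scores its weight times $g_1(r-x)Y$. Call the total score $\hat R\sigma$. By (9), (10) and (12), it has mean $(S\sigma)(r)$ and variance at most $C\|\sigma\|_*^2/N_k$.

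With the populations $\sigma_1,\sigma_3$ of step $k$, define

$$
R_k=a_k\hat R\sigma_1+b_k\hat R\sigma_3,\qquad\chi_k=(a_kT+b_kT^2)(\cdot,r).
$$

Given $\nu_k$, the mean of $R_k$ is $\int\chi_k\,d\nu_k$. By (13) and (20), its conditional variance is at most $C\gamma_k^2\|\nu_k\|_*^2/N_k$. In particular, $\mathbb ER_k$ is the $k$th term of (7).

The kernel of $W$ is symmetric, so

$$
R_k-\mathbb ER_k=\Big(R_k-\int\chi_k\,d\nu_k\Big)+\sum_{j<k}\int W^{k-1-j}\chi_k\;d(\nu_{j+1}-W\nu_j).
$$

The terms on the right are martingale differences, and $\|W^{j}\chi_k\|_2\le C\gamma_k$. From (19) and (21),

$$
\mathrm{Var}\,R_k\le C\gamma_k^2\sum_{j\le k}\frac{u_j}{N_j}\le\frac CN\,\gamma_k^2\,(k+1)\,e^{2\alpha k}. \tag{22}
$$

We stop the series at a random order, as in Ref. [20]. Draw $L$ independently, with $\Pr(L\ge k)=\pi_k=\min(1,N_k)$, and return

$$
\hat\rho=\mathrm{Re}\sum_{k=0}^LR_k/\pi_k . \tag{23}
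$$

Since $\sum_k\mathbb E|R_k|<\infty$ for the parameters chosen below, $\mathbb E\hat\rho=\rho(r,r')$. With $I_k=\mathbf 1_{\{L\ge k\}}/\pi_k$, the error is the real part of

$$\sum_kI_k(R_k-\mathbb ER_k)+\sum_k(I_k-1)\,\mathbb ER_k .$$

We have $\mathbb EI_k^2\le e^{\alpha k}$, $\mathrm{Var}\,I_k\le1/N_k$ and $|\mathbb ER_k|\le C\gamma_k$. Minkowski's inequality and (22) now give

$$
\big(\mathbb E|\hat\rho-\rho|^2\big)^{1/2}\le\frac{C\Lambda}{\sqrt N},\qquad\Lambda=\sum_{k\ge0}\gamma_k\,(k+1)^{1/2}e^{3\alpha k/2}. \tag{24}
$$

### B. The number of walkers

A launch in step $k$ uses at most $N_k$ walkers, plus $\lambda+1$ for each occupied cube. To count those cubes, let

$$
Z(\nu)=\sum_{Q\ \text{occupied}}e^{\mathrm{dist}(Q,r')} .
$$

Link displacements have Gaussian tails and $n_Q\le\lambda+N+1$. A launch therefore multiplies the expectation of $Z$ by at most $C(\lambda+N)$. Also, $Z$ is subadditive and is not increased by $\Pi$. Hence every population in step $k$ satisfies

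$$\mathbb EZ\le[C(\lambda+N)]^{4(k+1)} .$$

A nonempty population occupies at most $C(1+\log Z)^3$ cubes. By Markov's inequality, $\log Z$ exceeds the logarithm of the last bound by $t$ with probability at most $e^{-t}$. The expected number of occupied cubes is thus at most $C(k+1)^3\log^3(\lambda+N)$.

The total expected cost is at most

$$
C\sum_k\pi_k\big[N_k+\lambda(k+1)^3\log^3(\lambda+N)\big]\le C\Big[\frac N\alpha+\alpha^{-5}\log^7\frac N\alpha\Big]. \tag{25}
$$

### C. Fermions and bosons

For fermions take $\alpha=1/(6m)$. By (8),

$$\Lambda\le C\sum_k(k+1)^{-1/2}e^{-k/12m}\le C\sqrt m .$$

Choosing $N=Cm/\varepsilon^2$ in (24) and (25) proves the main result.

**Theorem 1.** *In the units (2), let $U$ be admissible, $r,r'\in\mathbb R^3$ and $0<\varepsilon\le1$. The estimator (23) satisfies $\mathbb E\hat\rho=\rho(r,r')$ and $\mathbb E|\hat\rho-\rho(r,r')|^2\le\varepsilon^2$. Its expected cost is at most*

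$$
C\big[\beta^2\varepsilon^{-2}+\beta^5\log^7(\beta/\varepsilon)\big]. \tag{26}
$$

*In particular, the cost is at most $C\beta^2\varepsilon^{-2}$ when $\varepsilon\le\beta^{-2}$.*

The propagator $W$ does not contain $\beta$, and the bound (8) increases with $m$. The same walkers therefore serve for every $\beta'=2m'\le\beta$ with $m'$ even. Only the coefficients $a_k,b_k$ change.

For bosons, suppose that $H-\mu\ge\Delta$ for a known $0<\Delta\le1$. The density matrix is the kernel of $\sum_{j\ge1}T^{jm}$. This has the form (7) with

$$W=e^{4\Delta}T^2,\qquad a_k=0,\qquad b_k=e^{-4\Delta k}\ \text{ for }k=jm/2-1,$$

and all other $b_k$ zero. Again $\|W\|\le1$, and (17)–(19) hold for $\hat W\nu=e^{4\Delta}\sigma_4$. Taking $\alpha=\Delta$ gives

$$\Lambda\le C\Delta^{-1/2}\sum_{j\ge1}e^{-\Delta jm}\le C\beta^{-1}\Delta^{-3/2}.$$

With $N=2+C\Lambda^2/\varepsilon^2$, we obtain an unbiased estimate with error $\varepsilon$ at expected cost

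$$
C\big[(\beta\Delta^2\varepsilon)^{-2}+\Delta^{-5}\log^7(2/\Delta\varepsilon)\big].
$$

## VI. Two Simple Model Studies

### A. A level at the chemical potential

We now show that the leading term of (26) cannot be improved. The argument adapts the random sign construction used for lower bounds in Monte Carlo integration [21].

Put $v=\kappa/2$. Fix a spherical well of depth $v$ that is wide enough to bind, and place $\mu$ at its ground state energy. The resulting $U_0$ satisfies $|U_0|\le v$. The operator $-\frac12\nabla^2+U_0$ has a normalized zero mode $\psi$ with $\psi(0)>0$.

Let $G(a)$ be $\rho(0,0)$ for the potential $U_0+a$. The function $f$ is decreasing and the local spectral measure is positive. Keeping only the contribution of $\psi$, we get

$$
G(-v\delta)-G(v\delta)\ge\psi(0)^2\tanh(\beta v\delta/2)\ge\tfrac14\psi(0)^2\beta v\delta
$$

for $0\le\beta v\delta\le2$. Choose

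$$\delta=\frac{48\,\varepsilon}{\psi(0)^2\beta v}.$$

For $\varepsilon$ below an absolute constant $\varepsilon_0$, we have $\beta v\delta\le2$ and $\delta\le\frac12$. The two values of $G$ then differ by at least $12\varepsilon$.

Consider the admissible potentials $U=U_0+v\tau$, where $\tau=\pm1$ is chosen independently on each dyadic cube of side $2^{-j}$. There are two hypotheses: the mean of $\tau$ is $+\delta$, or it is $-\delta$.

The integral of $\tau$ over any fixed dyadic cube has variance $O(8^{-j})$. Almost surely, therefore, $U\to U_0\pm v\delta$ in the weak-* topology of $L^\infty$ as $j\to\infty$.

The value $\rho(0,0)$ is continuous under this convergence. Indeed, (7) converges uniformly, and each of its terms is a finite combination of heat kernels. For $|U|\le\kappa$, the perturbation series of each heat kernel also converges uniformly. Its $n$th term integrates $U(x_1)\cdots U(x_n)$ against a fixed function in $L^1(\mathbb R^{3n})$. That integral is continuous along bounded weak-* convergent sequences, because finite sums of product functions are dense in $L^1$.

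We can thus fix $j$ so that, under either hypothesis, $\rho(0,0)$ lies within $\varepsilon$ of $G(\pm v\delta)$ with probability at least $15/16$.

Suppose an algorithm has root mean square error at most $\varepsilon$ and uses on average at most $n$ values of $V$, for every admissible potential. Stop it if it asks for more than $16n$ values. Otherwise, decide between the hypotheses by comparing its output with the midpoint of $G(\pm v\delta)$. The decision can fail only in three ways:

a) the algorithm is stopped;

b) its error exceeds $4\varepsilon$;

c) $\rho(0,0)$ is farther than $\varepsilon$ from its limit.

Each has probability at most $1/16$. The laws of the observations under the two hypotheses therefore have total variation distance at least $5/8$.

Each evaluation reveals at most one new sign. By the chain rule, the relative entropy of the two laws is at most

$$16n\,\delta\log\frac{1+\delta}{1-\delta}\le48\,n\delta^2 .$$

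Pinsker's inequality gives $(5/8)^2\le24n\delta^2$. We have proved the following.

**Theorem 2.** *Let $\beta$ be as in (2) and $\varepsilon\le\varepsilon_0$. Consider any randomized algorithm, possibly adaptive and biased, that accesses $V$ through point values. If it computes the fermionic density $\rho(0,0)$ with root mean square error at most $\varepsilon$ for all admissible potentials, then its worst-case expected number of evaluations is at least $c\beta^2\varepsilon^{-2}$.*

Together with Theorem 1, this shows that the complexity of the problem is of exact order $\beta^2\varepsilon^{-2}$ for $\varepsilon\le\min(\varepsilon_0,\beta^{-2})$.

### B. The Hankel functional for a free gas

For comparison, we bound the average sign of the functional of Ref. [8]. Each of its Hankel terms is a Green function of the Laplacian in $3P$ dimensions. After the frequency sum, with the contact term included, the weight of a path is

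$$
F=P^{3P/2}\int\frac{d^{3P}p}{(2\pi)^{3P}}\,e^{ip\cdot q}f(p^2/2+\bar U).
$$

Here $q$ is $\sqrt P$ times the vector of the $P$ increments, and $\bar U$ is the trapezoidal average of $U$ along the path.

Take $V=0$ and $r=r'$, and integrate over the $P-1$ intermediate points. Put $M=3(P-1)/2$ and $s=\frac32+iy$. Then

$$
\int F\,\Big(\frac{q^2}{2\beta}\Big)^{-iy}=(2\pi\beta)^{-3/2}\,\frac{\Gamma(M-iy)}{\Gamma(M)}\,\frac{\Phi(s)}{\Gamma(s)},\qquad\Phi(s)=\int_0^\infty\frac{u^{s-1}\,du}{e^{u-\beta\mu}+1}. \tag{27}
$$

For $\mu<0$ this follows by expanding $f$ in the fugacity. In the $j$th term, $q^2/2j\beta$ has a gamma distribution of shape $M$. Both sides of (27) are analytic in real $\mu$, so the identity holds for all $\mu$.

Let $\mu>0$ and $\vartheta=\arctan(\pi/\beta\mu)$. Rotate the contour in $\Phi$ just past the first pole, $u=\beta\mu+i\pi$. The residue dominates as $y\to+\infty$, so

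$$|\Phi(s)|\sim2\pi|\beta\mu+i\pi|^{1/2}e^{-\vartheta y}.$$

Choose $y=M\cot\vartheta$. Stirling's formula gives

$$
\frac{|\Gamma(M-iy)|}{\Gamma(M)}\sim(\sin\vartheta)^{1/2-M}e^{-(\pi/2-\vartheta)y},\qquad|\Gamma(s)|\sim\sqrt{2\pi}\,y\,e^{-\pi y/2}.
$$

The modulus of (27) is at most $\int|F|$. At $y=0$, (27) is the free density, which does not depend on $P$. For large $P$ we conclude that

$$
\frac{\int F}{\int|F|}\le K(\beta\mu)\,P\,(\sin\vartheta)^{3P/2}, \tag{28}
$$

where $K(\beta\mu)$ is independent of $P$. Any importance sampling of $F$ by independent paths has second moment at least $(\int|F|)^2$. Its variance therefore grows exponentially with the number of slices, even without a potential.

## VII. Conclusions

The grand canonical density matrix has an exact path integral representation that can be sampled without bias at a cost polynomial in the inverse temperature. The statistics and the temperature enter through universal coefficients, and the potential enters only through the weights of the links. For fermions the cost at high accuracy is of order $\beta^2\varepsilon^{-2}$, and no method based on values of the potential can do better on the same class.

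These results concern the one-particle problem solved in each Kohn–Sham cycle, and make no claim about the sign problem of interacting fermions. For smooth potentials, deterministic discretizations can converge faster in $\varepsilon$. We have not optimized the constants or tested the method numerically. Whether the additive term $\beta^5\log^7(\beta/\varepsilon)$ can be reduced remains open.
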